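\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tree}{t_{\mathrm{tree}}}
\newcommand{\mix}{t_{\mathrm{mix}}}
\newcommand{\hit}{t_{\mathrm{hit}}}
\newcommand{\cov}{t_{\mathrm{cov}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}

\title{Mixing times for the chain of last-exit trees of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Markov chain on rooted spanning trees that underlies the Markov chain tree theorem and the Aldous--Broder algorithm. We determine the order of its mixing time on every finite weighted graph: it is the mixing time of the walk plus the time the walk needs to cover the $2$-core. For lazy walks with all degrees at least three and hitting times negligible compared with the cover time, the mixing time lies asymptotically between half the cover time and the cover time. Both constants are attained.
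\end{abstract}

\maketitle

\section{Introduction, known results, and the problem}

In this paper, we determine how long a random walk must run before the tree formed by its last exits is close to equilibrium. Let a Markov chain move on a finite graph, and let each vertex remember the edge through which it was last left. These arrows form a spanning tree directed toward the current position, and this tree is itself a Markov chain. We call it the \emph{tree chain}. In 1989, Anantharam and Tsoucas \cite{AT} used it to prove the Markov chain tree theorem. Aldous \cite{Al90} and Broder \cite{Br} used it to sample uniform spanning trees, and it was later the basis of an exact sampler of Propp and Wilson \cite{PW}.

Once every vertex has been visited, the initial tree is forgotten. This observation, which is the basis of these works, gives
\begin{align}\label{classical}
\tree\le C(\mix+\cov),
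\end{align}
where $\tree$ is the total variation mixing time of the tree chain, and $\mix$ and $\cov$ are the mixing time and the cover time of the walk. Wilson \cite{Wi} showed that spanning trees can be sampled faster than the cover time. However, his algorithm does not run the tree chain, and it leaves open whether the chain mixes long before the graph is covered.

Several other aspects of the chain are understood. Its eigenvalues were computed by Athanasiadis \cite{At}, and its Laplacian determinant was factorized by Biane and Chapuy \cite{BC}. Evans, Pitman, and Winter \cite{EPW} found its scaling limit on the complete graph. The work closest to ours is that of Kaiser, Levine, and Sava-Huss \cite{KLS}. They considered the uniform unicycle walk, which also keeps the last exit from the current vertex, and proved that on the complete graph with $m$ vertices it has cutoff at time $m\log m$. The state of that walk at time $t+1$ consists of the tree at time $t$ and the next step, so the two mixing times differ by one.

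We know of no general lower bound in the literature that is comparable with (\ref{classical}). The tree chain is in general not reversible, and its stationary law is not a product measure. Moreover, (\ref{classical}) is not always sharp: if the graph is a tree, then the tree chain is just the walk. The problem we address is to find the true order of $\tree$. We solve it for all reversible walks and for a broad class of non-reversible ones.

\section{Framework and principal results}

Let $P$ be an irreducible aperiodic transition matrix on a finite set $V$ with $|V|\ge2$. Let $\pi$ be its stationary law and $(X_t)_{t\ge0}$ the corresponding chain. We call $P$ \emph{lazy} if $P(x,x)\ge1/2$ for all $x$. Let $G$ be the directed graph with an arrow $x\to y$ whenever $x\ne y$ and $P(x,y)>0$. If $P$ is reversible, we regard $G$ as an undirected graph with conductances $\pi(x)P(x,y)$. In that case $K$ denotes its \emph{$2$-core}, the subgraph that remains after vertices of degree at most one have been deleted repeatedly. We also write $K$ for its vertex set.

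A \emph{rooted tree} is a pair $(r,T)$, where $r\in V$ and $T$ assigns to each $x\ne r$ an arrow $x\to T(x)$ of $G$ so that no cycle is formed. The tree chain $\Xi_t=(X_t,T_t)$ evolves as follows. When $X$ moves from $r$ to $y\ne r$, the arrow $r\to y$ is added and the arrow out of $y$ is deleted. When $X$ stays, nothing changes. With $U_t:=V\setminus\{X_0,\ldots,X_t\}$, we have
\begin{align}\label{overwrite}
T_t(x)=
\begin{cases}
T_0(x)&(x\in U_t),\\
\text{the vertex entered at the last exit from }x&(x\notin U_t,\ x\ne X_t).
\end{cases}
\end{align}
The stationary law is $\Pi(r,T)\propto\prod_{x\ne r}P(x,T(x))$, and the root has law $\pi$ under $\Pi$ (see \cite{AT} or \cite[Section 9.2]{AF}). Set
\begin{align*}
d(t):=\max_{\xi}\|\bP_\xi(\Xi_t\in\cdot)-\Pi\|_{\mathrm{TV}},\qquad
\tree(\epsilon):=\min\{t:d(t)\le\epsilon\},
\end{align*}
and $\tree:=\tree(1/4)$. Define $d_X(t)$, $\mix(\epsilon)$, and $\mix$ in the same way for $X$. A sequence of tree chains has \emph{cutoff} if $\tree(\epsilon)/\tree\to1$ for every $0<\epsilon<1$.

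For $A\subset V$, let $H_x:=\min\{t\ge0:X_t=x\}$, $\cC_A:=\max_{x\in A}H_x$ (with $\cC_\emptyset:=0$), and
\begin{align*}
\hit(A):=\max_{v\in V,\,x\in A}\bE_vH_x,\qquad \cov(A):=\max_{v\in V}\bE_v\cC_A.
\end{align*}
We omit $A$ when $A=V$. The letters $c$ and $C$ denote positive universal constants. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

Our first theorem makes no assumption on the graph or on the conductances.

\begin{thm}\label{main}
For every reversible $P$,
\begin{align*}
\tree\asymp\mix+\cov(K).
\end{align*}
In particular, if $P$ is also lazy and $G$ has no vertex of degree one, then $\tree\asymp\cov$.
\end{thm}

The second theorem gives explicit constants under either of the following conditions.
\begin{itemize}
\item[(R)] $P$ is reversible, and every vertex of $G$ has degree at least three.
\item[(N)] $G$ remains strongly connected after any one vertex is deleted, and every out-degree is at least three. Reversibility is not assumed.
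\end{itemize}

\begin{thm}\label{sharp}
Under $\mathrm{(R)}$ or $\mathrm{(N)}$, we have $\tree\asymp\mix+\cov$. Moreover, for every $0<\epsilon<1$,
\begin{align*}
\frac{\cov}{2}-\frac{C\sqrt{\hit\cov}}{1-\epsilon}
\le\tree(\epsilon)\le
\cov+\mix(\epsilon/2)+C\sqrt{\frac{\hit\cov}{\epsilon}}.
\end{align*}
\end{thm}

\begin{cor}\label{precut}
Consider a sequence of lazy chains satisfying $\mathrm{(R)}$. If $\hit/\cov\to0$, then for every $0<\epsilon<1$,
\begin{align}\label{window}
\Big(\frac12-o(1)\Big)\cov\le\tree(\epsilon)\le(1+o(1))\cov.
\end{align}
If $\hit/\cov\not\to0$, then the tree chains do not have cutoff.
\end{cor}

Neither constant in (\ref{window}) can be improved.

\begin{thm}\label{examples}
$(1)$ For the lazy simple random walk on the torus $\mathbb Z_n^2$ and every $0<\epsilon<1$,
\begin{align*}
\lim_{n\to\infty}\frac{\tree(\epsilon)}{(n\log n)^2}=\frac8\pi.
\end{align*}
Thus, there is cutoff at the cover time.

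$(2)$ There is a sequence of lazy chains satisfying $\mathrm{(R)}$ and $\hit/\cov\to0$ for which $\tree(\epsilon)/\cov\to1/2$ for every $0<\epsilon<1$.
\end{thm}

\begin{rem}
Theorem \ref{main} turns every estimate of a cover time into one of a mixing time. For example, take the lazy simple random walk on a graph with $n$ vertices, $m$ edges, and no leaves. Then $\tree\ge cn\log n$ by \cite{Fe}. By \cite{DLP}, $\tree$ is comparable with $m$ times the squared expected maximum of the Gaussian free field with unit conductances.
\end{rem}

\begin{rem}
We do not decide whether $\hit/\cov\to0$ always implies cutoff. Nor do we determine the order of $\tree$ for non-reversible chains that fail $\mathrm{(N)}$.
\end{rem}

The factor $1/2$ has a simple meaning. Suppose that a set of $N$ vertices contains many more than $\sqrt N$ unvisited ones. Then their old arrows stand out against the fluctuations of the other arrows. On the other hand, if only a proportion $N^{-1/2}$ is unvisited, then a second run of the same length should leave a bounded number of vertices. On a general graph, the uniform weight on $N$ vertices must be replaced by a suitably chosen weight.

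We now compare our results with those for lamplighter chains, in which each visited vertex receives an independent fair bit. These chains were analyzed by H\"aggstr\"om and Jonasson \cite{HJ} on cycles and complete graphs. Peres and Revelle \cite{PR} proved the analogue of (\ref{window}) on vertex-transitive graphs, and cutoff on $\mathbb Z_n^2$. Miller and Peres \cite{MP} proved cutoff at half the cover time on a class of locally transient graphs. On general graphs, the lamplighter mixing time is of the order of the cover time \cite[Chapter 19]{LP}. The proof of this last fact compares total variation distance with separation distance, using the reversibility of the lamplighter chain. It is therefore not available here.

Our lower bounds have three steps. First, we start the chain from a random tree, whose arrows are chosen by independent signs, and correlate the final tree with these signs. Averaging over a cube of hypotheses is a device of Assouad \cite{As} in statistics. Here it removes the need for any information about $\Pi$. Second, we choose the weights of the correlation by a nearest-point argument, of the kind used for Talagrand's convex distance \cite{Ta}. This shows that the unvisited sets of two independent runs have a small intersection. The idea of intersecting two runs is taken from \cite{PR}, where transitivity makes weights unnecessary. Third, we show that two cubes of trees suffice to control all vertices of degree at least three. Long paths of vertices of degree two cannot be treated in this way, and for them we use the Gaussian free field.

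Section \ref{prelim} collects the coupling, estimates for cover times, and the construction of the cubes. Section \ref{key} contains the key proposition. We deduce Theorem \ref{sharp} and Corollary \ref{precut} in Section \ref{secsharp}, and Theorem \ref{main} in Section \ref{secmain}. Theorem \ref{examples} is proved in Section \ref{secex}.

\section{Preliminary results}\label{prelim}

\subsection{Coupling argument}
We begin with a slight refinement of (\ref{classical}).

\begin{lem}\label{coupling}
Let $A=V$, or let $P$ be reversible and $A=K$. For all $s,t\ge0$,
\begin{align}\label{coup}
d(s+t)\le d_X(s)+\max_{v\in V}\bP_v(\cC_A>t).
\end{align}
Moreover, $\mix\le\tree\le3\mix+8\cov(A)$.
\end{lem}

\begin{proof}
Start one copy of the tree chain from a given state and another from $\Pi$. Couple the roots so that they agree at time $s$ with probability at least $1-d_X(s)$, and let them move together after that if they agree. If the common path visits all of $A$ during $[s,s+t]$, then by (\ref{overwrite}) the two trees have the same arrows on $A\setminus\{X_{s+t}\}$. If $A=K$ and $x\notin K$, then $x$ lies on no cycle, so its arrow is determined by the position of the root. This proves (\ref{coup}).

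For the upper bound on $\tree$, take $s=\mix(1/8)\le3\mix$ and $t=\lfloor8\cov(A)\rfloor$, and apply Markov's inequality. The lower bound holds because $X_t$ is a function of $\Xi_t$.
\end{proof}

\subsection{Hitting times and cover times}
We use two standard inequalities from \cite[Chapter 10]{LP}:
\begin{align}\label{standard}
\hit\le2\max_x\bE_\pi H_x,\qquad
\mix\le2\hit+1\quad\text{if $P$ is lazy and reversible}.
\end{align}

The next lemma is a quantitative form, for subsets, of Aldous' concentration theorem for cover times \cite{Al91}.

\begin{lem}\label{variance}
For all $r\in V$ and $A\subset V$, we have $\mathrm{Var}_r(\cC_A)\le75\,\hit\cov$.
\end{lem}

\begin{proof}
Write $h=\hit\ge1$ and $\varphi(W,x)=\bE_x\cC_W$. By the Markov property, for $W\subset V$ and $x\in V$,
\begin{align*}
|\varphi(W,x)-\varphi(W,r)|\le h,\qquad
0\le\varphi(W,r)-\varphi(W\setminus\{x\},r)\le2h.
\end{align*}
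Hence, $D_t:=\varphi(A\cap U_t,r)$ is non-increasing, and it drops by at most $2h$ in one step. The martingale
\begin{align*}
M_t:=\bE_r[\cC_A\mid X_0,\ldots,X_t]=t\wedge\cC_A+\varphi(A\cap U_t,X_t)
\end{align*}
differs from $t\wedge\cC_A+D_t$ by at most $h$.

Set $\theta_0=0$. As long as $\theta_k<\cC_A$, let $\theta_{k+1}$ be the first $t>\theta_k$ such that $t\ge\theta_k+h$, or $D_t\le D_{\theta_k}-h$, or $t=\cC_A$. Each stage lasts at most $2h$ steps and decreases $D$ by at most $3h$. Thus, $|M_{\theta_{k+1}}-M_{\theta_k}|\le5h$. The number of stages is at most $(\cC_A+D_0)/h+1$, and $D_0=\bE_r\cC_A$. By the orthogonality of martingale increments,
\begin{align*}
\mathrm{Var}_r(\cC_A)\le25h(2\bE_r\cC_A+h)\le75\,h\,\cov.
\end{align*}
\end{proof}

Now let $P$ be reversible. With our conductances, the effective resistance is
\begin{align*}
R(x,y)=\bE_xH_y+\bE_yH_x.
\end{align*}
Let $\eta$ be the Gaussian free field, that is, the centered Gaussian process that vanishes at a chosen vertex and satisfies $\bE(\eta_x-\eta_y)^2=R(x,y)$. For $A\ne\emptyset$, put $M(A):=\bE\max_{x\in A}\eta_x$. This number does not depend on the chosen vertex. Sudakov's inequality \cite[Theorem 3.18]{LT} states that
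\begin{align}\label{sudakov}
M(A)^2\ge c\rho\log|A|\quad\text{if $R(x,y)\ge\rho$ for all distinct $x,y\in A$}.
\end{align}
Ding, Lee, and Peres \cite{DLP} proved that $\cov\asymp M(V)^2$ for every finite irreducible reversible chain. We need this result for subsets.

\begin{lem}\label{dlp}
If $P$ is reversible and $A\ne\emptyset$, then $\max_{a\in A}\bE_a\cC_A\asymp M(A)^2$.
\end{lem}

\begin{proof}
We may assume $|A|\ge2$. Let $Y$ be the chain $X$ watched only on $A$. It is reversible with stationary law $\pi(\cdot)/\pi(A)$. If $\theta>0$ is an integrable stopping time with $X_\theta=X_0=a$, then $\pi(a)\bE_a\theta$ is the expected number of visits to $a$ before $\theta$ \cite[Chapter 2]{AF}. Apply this identity to both chains. It shows that the commute times of $Y$, and the expected times for $Y$ to cover $A$ and return to its starting point, are $\pi(A)$ times those of $X$. In particular, the free field of $Y$ is $\sqrt{\pi(A)}\,\eta|_A$.

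For each of the two chains, the maximum over $a\in A$ of the expected time to cover $A$ and return lies between the maximum of the expected time to cover $A$ and twice that maximum. The claim follows from the theorem of \cite{DLP} applied to $Y$.
\end{proof}

\subsection{Cubes of spanning trees}

\begin{dfn}
A set $S\subset V\setminus\{r\}$ is \emph{free at $r$} if there are trees $T^+$ and $T^-$ rooted at $r$, whose arrows differ exactly on $S$, with the following property. For every $\sigma\in\{+1,-1\}^S$, the map $T^\sigma$ that follows $T^+$ where $\sigma_x=+1$, and $T^-$ elsewhere, is a tree rooted at $r$.
\end{dfn}

Subsets of free sets are free. Given $r$, we say that $x$ \emph{guards} $y$ if every path from $r$ to $y$ contains $x$. In particular, $x$ guards itself.

We use the following ordering theorem. Let $D$ be a $2$-connected graph, and let $a$ and $b$ be adjacent vertices. Then the vertices of $D$ can be ordered so that $a$ is first, $b$ is last, and every other vertex has both an earlier and a later neighbor \cite{LEC}. The same holds, with out-neighbors and any $a\ne b$, for a directed graph with at least three vertices that remains strongly connected after any one vertex is deleted \cite{CR}. Such orderings were used to build pairs of spanning trees by Itai and Rodeh \cite{IR}.

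\begin{lem}\label{free}
Fix $r\in V$.

$(1)$ Let $P$ be reversible. There are sets $S_1,S_2\subset K$, both free at $r$, such that each $x\in K\setminus\{r\}$ with at least three neighbors in $K$ guards a vertex of $S_1\cup S_2$. Moreover, each $x\in K\setminus\{r\}$ guards a vertex $y$ such that $\{y\}$ is free at $r$.

$(2)$ Under $\mathrm{(N)}$, the set $V\setminus\{r\}$ is the union of two sets that are free at $r$.
\end{lem}

\begin{proof}
(1) Decompose $G$ into blocks, that is, bridges and maximal $2$-connected subgraphs. The root $r_D$ of a block $D$ is its vertex nearest to $r$. Each $x\ne r$ is a non-root vertex of exactly one block $D(x)$, and it is the root of every other block containing it. If we choose in each block a spanning tree directed toward its root, then their union is a tree rooted at $r$.

In each $2$-connected block $D$, pick a neighbor $b_D$ of $r_D$. Order $D$ as above, with $r_D$ first and $b_D$ last. There are two ways to obtain spanning trees of $D$ rooted at $r_D$.
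\begin{itemize}
\item Every non-root vertex points to an arbitrary earlier neighbor.
\item The vertex $b_D$ points to $r_D$, and every other non-root vertex points to an arbitrary later neighbor.
\end{itemize}
Among the vertices $x\ne r$ for which $D(x)$ is $2$-connected, let $S_1$ consist of those with at least two earlier neighbors in $D(x)$. Let $S_2$ consist of those with at least two later neighbors in $D(x)$. Both sets are free at $r$. Every $b_D$ belongs to $S_1$, and every $x$ with at least three neighbors in $D(x)$ belongs to $S_1\cup S_2$.

Suppose that $x\ne r$ has an edge $xz$ in $K$ that lies outside $D(x)$. We claim that $x$ guards $b_D$ for some $2$-connected block $D$. This is clear if $xz$ lies in a $2$-connected block, because $x$ is the root of that block. Otherwise, $xz$ is a bridge. In the component of $K-xz$ containing $z$, the vertex $z$ has degree at least one, and all other vertices have degree at least two. This component therefore contains a cycle, and we take $D$ to be the block of that cycle.

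A vertex with three neighbors in $K$ either has three neighbors in $D(x)$ or has such an edge $xz$. This proves the first assertion. For the second, suppose first that $D(x)$ is $2$-connected. Choose a spanning tree of $D(x)-x$, and let $x$ point to either of two neighbors in $D(x)$. This shows that $\{x\}$ is free. If $D(x)$ is a bridge, then $x$ has a second edge in $K$, and the claim applies.

(2) Choose $b$ with $b\to r$, and order $V$ with $r$ first and $b$ last. Every $x\ne r$ has two earlier or two later out-neighbors. The two constructions above, applied to $D=G$, give the result.
\end{proof}

\begin{lem}\label{hitting}
Let $P$ be reversible and $A=K\ne\emptyset$, or assume $\mathrm{(N)}$ and let $A=V$. For $v\in V$, $x\in A$, and $t\ge0$,
\begin{align}\label{hittail}
\bP_v(H_x>t)\le2d(t).
\end{align}
Consequently, $\hit(A)\le2\tree$.
\end{lem}

\begin{proof}
We may assume $x\ne v$. By Lemma \ref{free} with $r=v$, the vertex $x$ guards some $y$ such that $\{y\}$ is free at $v$. Run the tree chain from $(v,T^+)$ and from $(v,T^-)$, using the same walk. By (\ref{overwrite}), the two probabilities that $y$ points to $T^+(y)$ at time $t$ differ by exactly $\bP_v(H_y>t)$. This difference is at most $2d(t)$, and $H_x\le H_y$, which proves (\ref{hittail}). Hence, from any starting point, $x$ is hit within $\tree$ steps with probability at least $1/2$. The last assertion follows.
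\end{proof}

\section{Key proposition for the lower bounds}\label{key}

In this section, $P$ need not be reversible. Fix $r\in V$ and a nonempty set $S$ that is free at $r$, and put $h:=\hit(S\cup\{r\})$.

\begin{prop}\label{keyprop}
If $0<\epsilon<1/2$ and $d(t)\le1-2\epsilon$, then
\begin{align*}
\bP_r\Big(\cC_S\le2t+\frac{34h}{\epsilon}\Big)\ge\frac{\epsilon^2}{4}.
\end{align*}
\end{prop}

\begin{cor}\label{keycor}
We have $\bE_r\cC_S\lesssim\tree+h$.
\end{cor}

\begin{proof}
Take $\epsilon=3/8$ and $t=\tree$. Make successive attempts to cover $S$ within $2t+34h/\epsilon$ steps, waiting for a return to $r$ after each attempt. The attempts succeed independently with probability at least $\epsilon^2/4$, and each wait has mean at most $h$.
\end{proof}

Proposition \ref{keyprop} rests on two lemmas. For $w:S\to[0,\infty)$, write $w(U):=\sum_{x\in U\cap S}w_x$, and let $\|w\|$ be the Euclidean norm.

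\begin{lem}\label{test}
For all $w:S\to[0,\infty)$, $a>0$, and $t\ge0$,
\begin{align*}
\bP_r\big(w(U_t)>2a\|w\|\big)\le d(t)+\frac{2}{a^2}.
\end{align*}
\end{lem}

\begin{lem}\label{convex}
Let $U$ be a random subset of $S$, and let $L>0$ and $0<\epsilon<1$. Suppose that $\bP(w(U)\le L\|w\|)\ge\epsilon$ for every $w:S\to[0,\infty)$. If $U'$ is an independent copy of $U$, then
\begin{align*}
\bP\big(|U\cap U'|\le2L^2\big)\ge\frac{\epsilon^2}{2}.
\end{align*}
\end{lem}

We first derive the proposition from these lemmas.

\begin{proof}[Proof of Proposition \ref{keyprop}]
Let $U:=S\cap U_t$. By Lemma \ref{test} with $a^2=2/\epsilon$, the hypothesis of Lemma \ref{convex} holds with $L^2=8/\epsilon$. Let $\theta$ be the first time at or after $t$ at which the walk is at $r$. Let $U'$ be the set of vertices of $S$ that are not visited during $[\theta,\theta+t]$. By the strong Markov property, $U'$ has the law of $U$ and is independent of the path up to time $\theta$. Hence, the event $F:=\{|U\cap U'|\le16/\epsilon\}$ has probability at least $\epsilon^2/2$.

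Since $U$ is determined at time $t$,
\begin{align*}
\bE_r[(\theta-t)1_F]=\bE_r[(\theta-t)\bP_r(F\mid U)]\le h\,\bP_r(F).
\end{align*}
On $F$, at most $16/\epsilon$ vertices of $S$ remain unvisited at time $\theta+t$. Visiting them one after another takes mean time at most $16h/\epsilon$. Therefore,
\begin{align*}
\bE_r[(\cC_S-2t)_+\mid F]\le\frac{17h}{\epsilon},
\end{align*}
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
We may assume $w\ne0$. For a rooted tree $\xi$ and $x\in S$, let $\chi_x(\xi)=\pm1$ if $\xi$ contains the arrow $x\to T^\pm(x)$, and let $\chi_x(\xi)=0$ if it contains neither. Define
\begin{align*}
Z(\sigma,\xi):=\sum_{x\in S}w_x\sigma_x\chi_x(\xi).
\end{align*}
Let $\sigma$ be uniform on $\{+1,-1\}^S$ and independent of the walk $X$ started at $r$. Let $\Xi^\sigma$ be the tree chain driven by $X$ from $(r,T^\sigma)$. Let $\Xi_*$ have law $\Pi$ and be independent of $\sigma$. By conditioning on $\sigma$, we see that
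\begin{align}\label{joint}
\big\|\mathrm{Law}(\sigma,\Xi_t^\sigma)-\mathrm{Law}(\sigma,\Xi_*)\big\|_{\mathrm{TV}}\le d(t).
\end{align}
By conditioning on $\Xi_*$, we obtain $\bE Z(\sigma,\Xi_*)^2\le\|w\|^2$. Thus, Chebyshev's inequality and (\ref{joint}) give
\begin{align}\label{Zbound}
\bP\big(Z(\sigma,\Xi_t^\sigma)>a\|w\|\big)\le d(t)+a^{-2}.
\end{align}

By (\ref{overwrite}), $\sigma_x\chi_x(\Xi^\sigma_t)=1$ for $x\in S\cap U_t$. For $x\in S\setminus U_t$, the value $\chi_x(\Xi^\sigma_t)$ depends only on $X$. Hence,
\begin{align*}
Z(\sigma,\Xi_t^\sigma)=w(U_t)+Z',\qquad \bE[(Z')^2\mid X]\le\|w\|^2.
\end{align*}
If $w(U_t)>2a\|w\|$, then either $Z'<-a\|w\|$ or the event in (\ref{Zbound}) occurs. The first event has probability at most $a^{-2}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{convex}]
Let $1_U\in\mathbb R^S$ be the indicator vector of $U$, and consider the nonempty compact convex set
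\begin{align*}
\mathcal K:=\big\{\bE[g(U)1_U]:0\le g\le1/\epsilon,\ \bE g(U)=1\big\}\subset[0,1]^S.
\end{align*}
Let $u=\bE[g_0(U)1_U]$ be its point nearest to the origin. Then $\langle u,v\rangle\ge\|u\|^2$ for all $v\in\mathcal K$. By the hypothesis with $w=u$, the event $F:=\{u(U)\le L\|u\|\}$ has probability at least $\epsilon$. Thus, $v:=\bE[1_U\mid F]$ belongs to $\mathcal K$, and
\begin{align*}
\|u\|^2\le\langle u,v\rangle=\bE[u(U)\mid F]\le L\|u\|.
\end{align*}
It follows that
\begin{align*}
\bE\big[g_0(U)g_0(U')\,|U\cap U'|\big]=\|u\|^2\le L^2.
\end{align*}
Under the probability measure with density $g_0(U)g_0(U')$, the event $\{|U\cap U'|\le2L^2\}$ therefore has probability at least $1/2$. Since this density is at most $\epsilon^{-2}$, the result follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}

Throughout this section, $\Delta:=(75\,\hit\cov)^{1/2}$. Note that $\hit\le\Delta$.

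\subsection{Proof of the upper bounds in Theorem \ref{sharp}}
Lemma \ref{coupling} gives $\tree\lesssim\mix+\cov$. By Lemma \ref{variance} and Chebyshev's inequality, for every $v\in V$,
\begin{align*}
\bP_v\big(\cC_V>\cov+\Delta\sqrt{2/\epsilon}\big)\le\epsilon/2.
\end{align*}
The bound on $\tree(\epsilon)$ follows from (\ref{coup}) with $s=\mix(\epsilon/2)$.\qed

\subsection{Proof of the lower bounds in Theorem \ref{sharp}}
Choose $r$ with $\bE_r\cC_V=\cov$. Under (R), we have $K=V$. Thus, under either condition, Lemma \ref{free} provides sets $S_1$ and $S_2$, free at $r$, such that
\begin{align}\label{maxtwo}
\cC_V=\max(\cC_{S_1},\cC_{S_2})\quad\bP_r\text{-a.s.}
\end{align}
Corollary \ref{keycor} and Lemma \ref{hitting} yield $\cov\le\bE_r\cC_{S_1}+\bE_r\cC_{S_2}\lesssim\tree$. Together with $\mix\le\tree$, this proves the first assertion.

Next, let $t=\tree(\epsilon)$ and $\delta=(1-\epsilon)/2$, so that $d(t)\le1-2\delta$. By Proposition \ref{keyprop}, each $\cC_{S_i}$ is at most $2t+34\hit/\delta$ with probability at least $\delta^2/4$. Its standard deviation is at most $\Delta$ by Lemma \ref{variance}. Hence, Chebyshev's inequality implies
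\begin{align*}
\bE_r\cC_{S_i}\le2t+\frac{34\hit}{\delta}+\frac{2\Delta}{\delta}\qquad(i=1,2).
\end{align*}
Using (\ref{maxtwo}) and Lemma \ref{variance} once more, we obtain
\begin{align*}
\cov\le\max_{i=1,2}\bE_r\cC_{S_i}+2\Delta\le2t+\frac{38\Delta}{\delta},
\end{align*}
which is the required bound.\qed

\subsection{Proof of Corollary \ref{precut}}
By (\ref{standard}), we have $\mix(\epsilon/2)\le\lceil\log_2(2/\epsilon)\rceil(2\hit+1)$. Thus, (\ref{window}) follows from Theorem \ref{sharp}.

For the second assertion, use (\ref{standard}) to choose $x$ with $\bE_\pi H_x\ge\hit/2$. Let $\lambda$ be the spectral radius of $P$ restricted to $V\setminus\{x\}$. Reversibility gives $\bP_\pi(H_x>t)\le\lambda^t$, and so $\lambda\ge1-2/\hit$. Laziness gives $\lambda\ge1/2$. These two bounds imply $\lambda\ge e^{-4/\hit}$.

A non-negative left eigenvector for $\lambda$ provides an initial law under which $H_x>t$ has probability $\lambda^t$. By (\ref{hittail}), we obtain $2d(t)\ge e^{-4t/\hit}$, and therefore
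\begin{align*}
\tree(\epsilon)\ge\frac{\hit}{4}\log\frac{1}{2\epsilon}.
\end{align*}
Suppose that $\hit/\cov$ is bounded below along a subsequence. Since $\tree\lesssim\cov$, there is then a fixed $\epsilon>0$ such that $\tree(\epsilon)\ge2\tree$ along this subsequence. This rules out cutoff.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

The upper bound and the inequality $\mix\le\tree$ are contained in Lemma \ref{coupling}. The last sentence of the theorem follows from the first and from (\ref{standard}), because $K=V$ when there is no vertex of degree one. It remains to show that $\cov(K)\lesssim\tree$ when $K\ne\emptyset$. For this, it is enough to establish the following estimate.

\begin{prop}\label{gff}
If $P$ is reversible and $K\ne\emptyset$, then $M(K)^2\lesssim\tree$.
\end{prop}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
By Lemmas \ref{dlp} and \ref{hitting} and Proposition \ref{gff},
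\begin{align*}
\cov(K)\le\hit(K)+\max_{a\in K}\bE_a\cC_K\lesssim\tree+M(K)^2\lesssim\tree.
\end{align*}
\end{proof}

To prove Proposition \ref{gff}, we separate the branch points of $K$ from the paths between them. The graph $K$ is connected, and $G$ is obtained from it by attaching trees. These trees do not affect the effective resistances between vertices of $K$.

Let $V_*$ be the set of vertices with at least three neighbors in $K$. If there is no such vertex, then $K$ is a cycle, and we let $V_*$ consist of one of its vertices. A \emph{thread} is a path in $K$ whose endpoints, which may coincide, lie in $V_*$, and whose interior is nonempty and disjoint from $V_*$. The interiors of the threads partition $K\setminus V_*$.

Let $R_j$ be the sum of the edge resistances of the $j$-th thread. For an interior vertex $x$ of this thread, let $s_x\in(0,R_j)$ be the sum of the edge resistances between the first endpoint and $x$. Set
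\begin{align*}
\rho_j:=\max_x\min(s_x,R_j-s_x),
\end{align*}
and let $m_j$ be a vertex attaining the maximum. We number the threads so that $\rho_1\ge\rho_2\ge\cdots$.

\begin{lem}\label{branch}
We have $M(V_*)^2\lesssim\tree$.
\end{lem}

\begin{lem}\label{threads}
For every thread $k$, we have $\rho_k\log(k+1)\lesssim\tree$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{gff}]
If there is no thread, the claim is Lemma \ref{branch}. Otherwise, let $\eta$ vanish at a vertex of $V_*$. Given its values on $V_*$, the field on the $j$-th thread is the linear interpolation, in the coordinate $s_x$, of its values at the endpoints, plus $\beta_j(s_x)$. Here $\beta_j$ is a Brownian bridge of duration $R_j$. Thus, with $Y_j:=\max_x|\beta_j(s_x)|$,
\begin{align}\label{split}
M(K)\le M(V_*)+\bE\max_jY_j.
\end{align}

Every $s_x$ lies in $[0,\rho_j]\cup[R_j-\rho_j,R_j]$. Write $\beta_j(s)=W(s)-sW(R_j)/R_j$, where $W$ is a Brownian motion. On $[0,\rho_j]$,
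\begin{align*}
|\beta_j(s)|\le\max_{s'\le\rho_j}|W(s')|+\frac{\rho_j}{R_j}|W(R_j)|,
\end{align*}
and $\rho_jW(R_j)/R_j$ has variance at most $\rho_j$. The other interval is symmetric. By the reflection principle, $\bP(Y_j>u\sqrt{\rho_j})\le12e^{-u^2/8}$ for $u>0$. With $\Lambda:=\max_k\rho_k\log(k+1)$, it follows that
\begin{align*}
\bP\Big(\max_jY_j>u\sqrt\Lambda\Big)\le12\sum_{j\ge1}(j+1)^{-u^2/8}.
\end{align*}
The right-hand side is integrable over $u\ge5$, so $\bE\max_jY_j\lesssim\sqrt\Lambda$. The proposition now follows from (\ref{split}) and Lemmas \ref{branch} and \ref{threads}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{branch}]
We may assume $|V_*|\ge2$. Fix $r\in V_*$, and take $S_1,S_2\subset K$ from Lemma \ref{free}. A walk from $r$ that covers $S_1\cup S_2$ also covers $V_*$. Hence, by Corollary \ref{keycor} and Lemma \ref{hitting},
\begin{align*}
\bE_r\cC_{V_*}\le\bE_r\cC_{S_1}+\bE_r\cC_{S_2}\lesssim\tree+\hit(K)\lesssim\tree.
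\end{align*}
Since $r\in V_*$ is arbitrary, Lemma \ref{dlp} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{threads}]
Identify all vertices of $K$ outside the interior of the $j$-th thread. By Rayleigh monotonicity, for every such vertex $y$,
\begin{align}\label{sep}
R(m_j,y)\ge\frac{s_{m_j}(R_j-s_{m_j})}{R_j}\ge\frac{\rho_j}{2}.
\end{align}
In particular, $\rho_1\le4\hit(K)\le8\tree$ by Lemma \ref{hitting}. This settles the case $k<16$.

Let $k\ge16$. Replace each of the first $k$ threads by a single edge, and contract all other edges of $K$. The result is a connected multigraph $\Gamma$ with $k$ edges, some of which may be loops. Each vertex of $\Gamma$ is a class of vertices of $K$ that contains a point of $V_*$. Let $p$ be the number of vertices of $\Gamma$.

Suppose first that $p>k/2$. The degrees in $\Gamma$ sum to $2k$, so fewer than $k/4$ vertices have degree greater than $8$. Hence, more than $k/4$ classes have degree at most $8$. Choose a point of $V_*$ in each of them. Each such class is separated from the other classes by at most $8$ threads, each of resistance at least $\rho_k$. Thus, the chosen points are at mutual resistance at least $\rho_k/8$. By (\ref{sudakov}) and Lemma \ref{branch},
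\begin{align*}
\rho_k\log(k/4)\lesssim M(V_*)^2\lesssim\tree.
\end{align*}

Now suppose that $p\le k/2$. A spanning tree of $\Gamma$ omits a set $J$ of at least $k/2$ edges. Deleting the interiors of the threads in $J$ leaves a connected subgraph of $K$. Fix $r\in V_*$, and choose a spanning tree of this subgraph rooted at $r$. On each thread $j\in J$, let the interior vertices other than $m_j$ point away from $m_j$. Let the vertices outside $K$ point toward $K$. Each $m_j$ may then point to either of its two neighbors on the thread, independently of the others. Therefore, $S:=\{m_j:j\in J\}$ is free at $r$.

By Corollary \ref{keycor} and Lemma \ref{hitting},
\begin{align*}
\max_{a\in S}\bE_a\cC_S\le\hit(K)+\bE_r\cC_S\lesssim\tree.
\end{align*}
By (\ref{sep}), the points of $S$ are at mutual resistance at least $\rho_k/2$. Hence, (\ref{sudakov}) and Lemma \ref{dlp} give $\rho_k\log(k/2)\lesssim M(S)^2\lesssim\tree$.

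Since $\log(k+1)\lesssim\log(k/4)$ for $k\ge16$, the lemma holds in both cases.
\end{proof}

\section{Proof of Theorem \ref{examples}}\label{secex}

\subsection{The two-dimensional torus}
We use two results of Dembo, Peres, Rosen, and Zeitouni \cite[Theorem 1.1 and Section 9]{DPRZ}. Their constants are doubled here because our walk is lazy. The cover time of $\mathbb Z_n^2$, divided by $(n\log n)^2$, tends to $8/\pi$ in probability. For $0<\gamma<1$, the time until no disc of radius $n^\gamma$ is entirely unvisited, divided by $(n\log n)^2$, tends to $8(1-\gamma)^2/\pi$ in probability. The use of an unvisited disc for the lower bound follows the treatment of the lamplighter chain in \cite{PR}.

Since $\mix=O(n^2)$, the upper bound follows from (\ref{coup}) with $s=\lfloor n^2\log n\rfloor$.

For the lower bound, fix $0<\delta<1$ and put $t=\lfloor(1-\delta)(8/\pi)(n\log n)^2\rfloor$. Choose $0<\gamma<1$ with $(1-\gamma)^2>1-\delta$, and let $\ell=\lfloor n^\gamma\rfloor$. With probability tending to one, $U_t$ contains a box with $\ell\times\ell$ vertices.

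Identify the torus with $\{0,\ldots,n-1\}^2$, and let $r=(0,0)$. Let the vertices on the two axes point toward $r$ by decreasing their nonzero coordinate. Let every other vertex $(i,j)$ point to $(i-1,j)$ or to $(i,j-1)$. This shows that $S:=\{(i,j):i,j\ge1\}$ is free at $r$. Every $\ell\times\ell$ box contains at least $(\ell-1)^2$ points of $S$.

In the notation of the proof of Lemma \ref{test}, consider the set of pairs $(\sigma,\xi)$ for which some $\ell\times\ell$ box has $\sigma_x\chi_x(\xi)=1$ at all its points in $S$. By (\ref{overwrite}), the pair $(\sigma,\Xi_t^\sigma)$ belongs to this set with probability tending to one. The pair $(\sigma,\Xi_*)$ belongs to it with probability at most $n^22^{-(\ell-1)^2}$, which tends to zero. By (\ref{joint}), $d(t)\to1$. Since $\delta$ is arbitrary, this proves (1).\qed

\subsection{An example with the constant $1/2$}
Let $G$ consist of $n$ copies of the complete graph on four vertices, glued at one common vertex $o$. Away from $o$, the chain moves as the lazy simple random walk. From $o$, it jumps to each of the $3n$ neighbors with probability $\theta\le1/(6n)$, and otherwise it stays. This chain is lazy and satisfies (R). All edges have the same conductance. Thus, under $\Pi$, the restrictions of the undirected tree to the copies are independent, and each is uniform on the $16$ spanning trees of its copy.

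Fix $n$, measure time in units of $1/\theta$, and let $\theta\to0$. The law of an excursion from $o$ does not depend on $\theta$. In the limit, the root stays at $o$, and the copies independently receive instantaneous excursions at rate $3$. An excursion into a copy visits a given vertex of that copy, other than $o$, with probability $\frac13+\frac23\cdot\frac12=\frac23$. Hence, each such vertex is hit at rate $2$. The probability that a copy is not covered by time $u$ lies between $e^{-2u}$ and $3e^{-2u}$. Consequently,
\begin{align}\label{limits}
\lim_{\theta\to0}\theta\,\hit=\frac12,\qquad
\lim_{\theta\to0}\theta\,\cov=\frac12\log n+O(1).
\end{align}

In the limiting process, coupling shows that the tree in each copy at time $u$ is within total variation distance $3e^{-2u}$ of the uniform law, whatever the initial tree. Its $\chi^2$-divergence from the uniform law is thus at most $16(6e^{-2u})^2$. By the independence of the copies and the Cauchy--Schwarz inequality, for $u>0$,
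\begin{align}\label{chisq}
\limsup_{\theta\to0}d(\lfloor u/\theta\rfloor)\le\frac12\Big((1+576e^{-4u})^n-1\Big)^{1/2}.
\end{align}
For $u=u_n:=\frac14\log n+\sqrt{\log n}$, the right-hand side tends to zero as $n\to\infty$.

Choose $\theta=\theta_n$ so small that (\ref{limits}), and (\ref{chisq}) with $u=u_n$, hold up to an error of at most $1/n$. Then $\hit/\cov\to0$, and $\tree(\epsilon)\le(\frac12+o(1))\cov$ for every $0<\epsilon<1$. Corollary \ref{precut} gives the matching lower bound, and (2) follows.\qed

\begin{thebibliography}{99}

\bibitem{Al90} D. Aldous, The random walk construction of uniform spanning trees and uniform labelled trees, \emph{SIAM J. Discrete Math.} 3 (1990), 450--465.

\bibitem{Al91} D. Aldous, Threshold limits for cover times, \emph{J. Theoret. Probab.} 4 (1991), 197--211.

\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

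\bibitem{AT} V. Anantharam and P. Tsoucas, A proof of the Markov chain tree theorem, \emph{Statist. Probab. Lett.} 8 (1989), 189--192.

\bibitem{As} P. Assouad, Deux remarques sur l'estimation, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 296 (1983), 1021--1024.

\bibitem{At} C. A. Athanasiadis, Spectra of some interesting combinatorial matrices related to oriented spanning trees on a directed graph, \emph{J. Algebraic Combin.} 5 (1996), 5--11.

\bibitem{BC} P. Biane and G. Chapuy, Laplacian matrices and spanning trees of tree graphs, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017), 235--261.

\bibitem{Br} A. Broder, Generating random spanning trees, \emph{Proc. 30th FOCS} (1989), 442--447.

\bibitem{CR} J. Cheriyan and J. H. Reif, Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity, \emph{Combinatorica} 14 (1994), 435--451.

\bibitem{DPRZ} A. Dembo, Y. Peres, J. Rosen, and O. Zeitouni, Cover times for Brownian motion and random walks in two dimensions, \emph{Ann. of Math.} 160 (2004), 433--464.

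\bibitem{DLP} J. Ding, J. R. Lee, and Y. Peres, Cover times, blanket times, and majorizing measures, \emph{Ann. of Math.} 175 (2012), 1409--1471.

\bibitem{EPW} S. N. Evans, J. Pitman, and A. Winter, Rayleigh processes, real trees, and root growth with re-grafting, \emph{Probab. Theory Related Fields} 134 (2006), 81--126.

\bibitem{Fe} U. Feige, A tight lower bound on the cover time for random walks on graphs, \emph{Random Structures Algorithms} 6 (1995), 433--438.

\bibitem{HJ} O. H\"aggstr\"om and J. Jonasson, Rates of convergence for lamplighter processes, \emph{Stochastic Process. Appl.} 67 (1997), 227--249.

\bibitem{IR} A. Itai and M. Rodeh, The multi-tree approach to reliability in distributed networks, \emph{Inform. and Comput.} 79 (1988), 43--59.

\bibitem{KLS} R. Kaiser, L. Levine, and E. Sava-Huss, Locally Markov walks on finite graphs, arXiv:2412.13766.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

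\bibitem{LEC} A. Lempel, S. Even, and I. Cederbaum, An algorithm for planarity testing of graphs, \emph{Theory of Graphs (Rome, 1966)}, Gordon and Breach, 1967, 215--232.

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times}, 2nd ed., Amer. Math. Soc., 2017.

\bibitem{MP} J. Miller and Y. Peres, Uniformity of the uncovered set of random walk and cutoff for lamplighter chains, \emph{Ann. Probab.} 40 (2012), 535--577.

\bibitem{PR} Y. Peres and D. Revelle, Mixing times for random walks on finite lamplighter groups, \emph{Electron. J. Probab.} 9 (2004), 825--845.

\bibitem{PW} J. G. Propp and D. B. Wilson, How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph, \emph{J. Algorithms} 27 (1998), 170--217.

\bibitem{Ta} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

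\bibitem{Wi} D. B. Wilson, Generating random spanning trees more quickly than the cover time, \emph{Proc. 28th STOC} (1996), 296--303.

\end{thebibliography}

\end{document}
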